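\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Tc}{\mathcal T}
\newcommand{\e}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Stability of the lake equations]{A short proof of the stability of the
lake equations under changes of topography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lacave, Nguyen and Pausader showed that solutions of the lake equations depend
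continuously on the fluid domain and on the depth. We deduce their theorem from
a single energy identity at fixed time, without decomposing the velocity and
without $\gamma$-convergence. The convergence obtained is locally uniform in
time. Two examples show that the printed statement needs correcting: the
velocity must be weighted by the square root of the depth, and vorticity lying
outside the limit lake must be accounted for. We also give a direct construction
of weak solutions on non-smooth lakes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider an ideal fluid in a shallow basin with surface $\Omega\subset\R^2$ and
depth $b(x)$. Its mean horizontal velocity $v(t,x)$ is modelled by the lake
equations
\begin{equation}\label{lake}
\left\{\begin{aligned}
&\partial_t(bv)+\dv(bv\otimes v)+b\nabla p=0,\qquad \dv(bv)=0
 &&\text{in }\R_+\times\Omega,\\
&bv\cdot\nu=0&&\text{on }\R_+\times\partial\Omega,\\
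&v(0,\cdot)=v^0&&\text{in }\Omega,
\end{aligned}\right.
\end{equation}
where $p$ is the pressure and $\nu$ is a unit normal to the shore.

For a flat bottom this is the Euler system, whose theory for bounded vorticity is
due to Yudovich \cite{Y}. Levermore, Oliver and Titi \cite{LOT} treated depths
with a positive lower bound, and Bresch and M\'etivier \cite{BM} treated depths
that vanish at the shore. G\'erard-Varet and Lacave \cite{GL} proved that Euler
flows are continuous with respect to the domain. Lacave, Nguyen and Pausader
\cite[Theorem 1.5]{LNP} then proved that solutions of \eqref{lake} are continuous
with respect to the pair $(\Omega,b)$. Their method was later adapted to
shrinking and emerging islands by Hientzsch, Lacave and Miot \cite{HLM}.

\emph{Our purpose is to give a simpler proof of the stability theorem of
\cite{LNP}.} No statement proved in that paper is used. As there, the elliptic
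regularity theorem of \cite{BM} on a fixed smooth lake is taken as known.

\medskip
A \emph{lake} is a pair $(\Omega,b)$ with the following two properties.
\begin{itemize}
\item[(H1)] $\Omega=\widetilde\Omega\setminus(\Cc^1\cup\dots\cup\Cc^N)$. The set
$\widetilde\Omega\subset\R^2$ is open, bounded and simply connected. The islands
$\Cc^k\subset\widetilde\Omega$ are compact, simply connected and pairwise
disjoint.
\item[(H2)] $0<b\le M$ in $\Omega$, and $b$ has a positive lower bound on each
compact subset of $\Omega$.
\end{itemize}
The lake is \emph{smooth} if $\partial\Omega\in C^3$, $b\in C^3(\overline\Omega)$
and
\begin{itemize}
\item[(H3)] near the $k$-th component of $\partial\Omega$ one has $b=c\,d^{a_k}$,
where $a_k\ge0$, the functions $c,d$ are $C^3$, $\inf c>0$, and $d$ is a defining
function: $\Omega=\{d>0\}$ and $\nabla d\neq0$ on $\partial\Omega$.
\end{itemize}
The islands of a smooth lake are closed Jordan domains, so they have positive
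area.

\subsection{Weak formulations}

We write $z^\perp=(-z_2,z_1)$, $\curl v=\partial_1v_2-\partial_2v_1$ and
$\|v\|_b=\|\sqrt b\,v\|_{L^2}$. Depths, velocities and vorticities are extended
by zero outside their lake.

Let $\Hc(\Omega)$ be the $L^2$ closure of the divergence-free fields in
$C_c^\infty(\Omega)$. It is the orthogonal complement of the square-integrable
gradients \cite[Chapter III]{G}. On a smooth lake these are the gradients of
functions in $H^1(\R^2)$. Hence, on a smooth lake, an $L^2$ field lies in
$\Hc(\Omega)$ if and only if its extension by zero is divergence free in $\R^2$.

We call a field $v$ \emph{admissible}, with vorticity $\omega$, if
\[
\|v\|_b<\infty,\qquad bv\in\Hc(\Omega),\qquad
\omega:=b^{-1}\curl v\in L^\infty(\Omega).
\]
Fix $\chi^k\in C_c^\infty(\widetilde\Omega)$ equal to $1$ near $\Cc^k$ and to $0$
near the other islands. The circulation of $v$ around $\Cc^k$ is
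\begin{equation}\label{circ}
\gamma^k(v):=-\int_\Omega\bigl(v\cdot\nabla^\perp\chi^k+b\omega\chi^k\bigr)\,dx .
\end{equation}
It does not depend on $\chi^k$, since two choices differ by an element of
$C_c^\infty(\Omega)$.

Let $\Tc(\Omega)=C_c^\infty(\Omega)\oplus\operatorname{span}\{\chi^1,\dots,\chi^N\}$.
The fields $\nabla^\perp\phi$ with $\phi\in\Tc(\Omega)$ are exactly the
divergence-free fields in $C_c^\infty(\Omega)$. If $c^k(\phi)$ denotes the value
of $\phi$ on $\Cc^k$, the definitions of vorticity and circulation combine into
\begin{equation}\label{green}
\int_\Omega v\cdot\nabla^\perp\phi\,dx
=-\int_\Omega b\omega\phi\,dx-\sum_{k=1}^N\gamma^k(v)\,c^k(\phi),
\qquad \phi\in\Tc(\Omega).
\end{equation}

\begin{definition}\label{def-sol}
Let $v^0$ be admissible. A weak solution of \eqref{lake} is a field $v$,
admissible at almost every time, such that
$\sqrt b\,v\in L^\infty(\R_+;L^2)$, $\omega\in L^\infty(\R_+\times\Omega)$, and
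\begin{equation}\label{vel}
\int_\Omega(v(t)-v^0)\cdot\nabla^\perp\phi\,dx
=-\int_0^t\!\!\int_\Omega b\omega\,v\cdot\nabla\phi\,dx\,ds
\end{equation}
for every $\phi\in\Tc(\Omega)$ and almost every $t$.
\end{definition}

We shall also use the vorticity equation up to the shore:
\begin{equation}\label{vort}
\int_\Omega b(\omega(t)-\omega^0)\phi\,dx
=\int_0^t\!\!\int_\Omega b\omega\,v\cdot\nabla\phi\,dx\,ds,
\qquad \phi\in C^\infty(\R^2).
\end{equation}
Appendix \ref{app-equiv} checks that, on a smooth lake, Definition \ref{def-sol}
describes the same solutions as \cite{LNP}. The following result is known
\cite{LOT,BM,LNP}. We reprove uniqueness in Section \ref{sec-smooth} and
existence in Section \ref{sec-rough}.

\begin{theorem}\label{th-wp}
On a smooth lake, any $\omega^0\in L^\infty(\Omega)$ and $\gamma\in\R^N$ are the
vorticity and circulations of exactly one admissible field $v^0$, and exactly one
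weak solution starts from $v^0$.
\end{theorem}

\subsection{Assumptions}

Let $(\Omega_n,b_n)$ and $(\Omega,b)$ be smooth lakes with $N$ islands, whose
closures lie in an open disc $D$. We treat the mainland as one more island by
setting
\[
\Cc^0=\overline D\setminus\widetilde\Omega,\qquad
\Cc_n^0=\overline D\setminus\widetilde\Omega_n .
\]
These sets are compact and connected, and have positive area. Hausdorff
convergence of the open sets $\widetilde\Omega_n$ means, by definition, Hausdorff
convergence of the $\Cc^0_n$; see \cite[Appendix B]{GL}. Thus
\cite[Definition 1.4]{LNP} takes the following form.

\begin{definition}\label{def-conv}
The lakes $(\Omega_n,b_n)$ converge to $(\Omega,b)$ if
\begin{itemize}
\item $\Cc_n^k\to\Cc^k$ for the Hausdorff distance $d_H$, for $0\le k\le N$;
\item $b_n\le M$ in $\Omega_n$, with $M$ independent of $n$;\footnote{This bound
is written on $\Omega$ in \cite[Definition 1.4]{LNP}, but it is used on
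$\Omega_n$; see the proof of Lemma 3.4 there.}
\item for each compact $K\subset\Omega$ there is $\theta_K>0$ such that
$b_n\ge\theta_K$ on $K$ for large $n$, and $b_n\to b$ in $L^1(K)$.
\end{itemize}
\end{definition}

In particular, each $\phi\in\Tc(\Omega)$ belongs to $\Tc(\Omega_n)$ for large
$n$, and the same $\chi^k$ can be used on all these lakes.

For the initial vorticities and circulations we assume
\begin{gather}
\|\omega_n^0\|_{L^\infty(\Omega_n)}\le M_0,\qquad
\omega_n^0\wto\omega^0\ \text{ weakly in }L^1(\Omega),\label{hyp1}\\
\gamma_n^k+m_n^k\to\gamma^k\quad(1\le k\le N),\qquad\text{where }
m_n^k:=\int_{\Cc^k}b_n\omega_n^0\,dx .\label{hyp2}
\end{gather}
The number $m_n^k$ is the vorticity carried by the part of $\Omega_n$ that covers
the limit island $\Cc^k$.

\subsection{Main results}

\begin{theorem}\label{th-main}
Let $(\Omega_n,b_n)$ converge to the smooth lake $(\Omega,b)$, and assume
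\eqref{hyp1}--\eqref{hyp2}. Let $(v_n,\omega_n)$ and $(v,\omega)$ be the weak
solutions on these lakes with data $(\omega_n^0,\gamma_n)$ and
$(\omega^0,\gamma)$. Then, for every $T>0$,
\[
\sqrt{b_n}\,v_n\to\sqrt b\,v\ \text{ in }C([0,T];L^2(D)),\qquad
\omega_n\wto\omega\ \text{ weak-$*$ in }L^\infty(\R_+\times\Omega).
\]
Moreover:
\begin{itemize}
\item[(i)] $v_n\to v$ in $C([0,T];L^2(K))$ for every compact $K\subset\Omega$,
and in $C([0,T];L^2(D))$ if $\inf_n\inf_{\Omega_n}b_n>0$;
\item[(ii)] $b_n(\omega_n-\omega_n^0)\wto b(\omega-\omega^0)$ weak-$*$ in
$L^\infty(\R_+\times D)$;
\item[(iii)] if $|\Omega_n\setminus\Omega|\to0$, then \eqref{hyp2} simply means
$\gamma_n\to\gamma$, and $\omega_n\wto\omega$ weak-$*$ in
$L^\infty(\R_+\times D)$.
\end{itemize}
\end{theorem}

This is \cite[Theorem 1.5]{LNP}, for the same class of lakes, with uniform
instead of $L^2$ convergence in time. It departs from the statement printed in
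the arXiv version of that paper in two respects. Appendix \ref{app-ex} shows that
the printed statement is false in both.

First, that statement asserts $v_n\to v$ in $L^2_{\rm loc}(\R_+;L^2(D))$ with no
weight. What is proved in \cite[Section 3.7]{LNP} is the convergence of
$\sqrt{b_n}\,v_n$, and this is also the form adopted in \cite{HLM}. The
unweighted norms can tend to infinity, even when $\Omega_n=\Omega$ and $b=1$.

Second, that statement omits $m_n^k$ and asserts $\omega_n\wto\omega$ on all of
$D$. By (iii), this is correct when $|\Omega_n\setminus\Omega|\to0$. Hausdorff
convergence does not imply that condition, and without it both assertions can
fail.

\medskip
The proof in \cite{LNP} splits the stream function into a Dirichlet part and a
combination of $b$-harmonic functions. It needs a weighted Hardy inequality and a
density theorem, two bases of $b$-harmonic functions, the inverse of the matrix
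that relates them, and \v Sver\'ak's theorem \cite{S} on $\gamma$-convergence.
Each term and each time-dependent coefficient is then shown to converge.

We keep the stream function $\psi$ whole and freeze the time. Taking $\phi=\psi$
in \eqref{green} expresses the energy through quantities that pass to weak
limits. Bounded vorticity and bounded circulations therefore give strong
compactness (Proposition \ref{prop-compact}). The only geometric input is an
elementary inequality on circles (Lemma \ref{lem-circle}). The equation makes the
velocity Lipschitz in time, and the Arzel\`a--Ascoli theorem concludes.

Several ingredients are borrowed. Strong convergence is obtained from convergence
of norms in \cite{GL,LNP} too, one term at a time. Identity \eqref{green} is
classical; for lakes see Dekeyser and Van Schaftingen \cite[Section 2.2]{DV}. The
fact that a plane continuum meets all nearby circles is the standard reason
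behind results such as \cite{S}. The transport and uniqueness arguments of
Section \ref{sec-smooth} are those of DiPerna--Lions \cite{DL} and Yudovich
\cite{Y}, which \cite{LNP} also uses.

Identity \eqref{green} also gives the second main result of \cite{LNP}, Theorem
1.6 there, with no approximation of the domain. Recall that
$\operatorname{cap}(E)$ is the infimum of $\|\phi\|^2_{H^1(\R^2)}$ over functions
with $\phi\ge1$ near $E$.

\begin{theorem}\label{th-rough}
Let $(\Omega,b)$ satisfy {\rm(H1)--(H2)}, with $\operatorname{cap}(\Cc^k)>0$ for
$1\le k\le N$. For all $\omega^0\in L^\infty(\Omega)$ and $\gamma\in\R^N$ there is
a weak solution with initial vorticity $\omega^0$ and with circulations $\gamma$
at all times. It satisfies \eqref{vort} and the Biot--Savart formula \eqref{BS}.
\end{theorem}

\section{The lake equations on a smooth lake}\label{sec-smooth}

In this section $(\Omega,b)$ is a fixed smooth lake.

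\subsection{The elliptic problem}

We quote the following regularity theorem.

\begin{proposition}[{\cite[Theorem 2.3]{BM}}]\label{prop-BM}
Every admissible field $v$ is continuous on $\overline\Omega$, satisfies
$v\cdot\nu=0$ on $\partial\Omega$, and obeys
\[
\|v\|_{L^\infty}+\frac1p\|\nabla v\|_{L^p(\Omega)}
\le C(\Omega,b)\bigl(\|b\omega\|_{L^\infty}+\|bv\|_{L^2}\bigr),
\qquad 4<p<\infty .
\]
\end{proposition}

The estimate is local near each component of the shore, so islands are allowed;
see \cite[Remark 2.6 and Section 3]{BM}. For $C^3$ data see
\cite[Theorem 2.1]{AL}. The case $a_k=0$ is classical \cite{ADN}. We never need
to know how the constant depends on the lake.

Let $v$ be admissible. Then $bv$ is bounded and divergence free in $\R^2$, so
$bv=\nabla^\perp\psi$ for a unique Lipschitz function $\psi$ vanishing outside
$\widetilde\Omega$. This \emph{stream function} takes a constant value $c^k$ on
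each $\Cc^k$, with $c^0=0$.

\begin{lemma}\label{lem-energy}
Every admissible field satisfies
\begin{equation}\label{energy}
\|v\|_b^2=-\int_\Omega b\omega\psi\,dx-\sum_{k=1}^N\gamma^k(v)\,c^k .
\end{equation}
In particular, it is determined by its vorticity and circulations.
\end{lemma}

\begin{proof}
The Lipschitz function $\psi-\sum_kc^k\chi^k$ vanishes on $\partial\Omega$, so it
is an $H^1$ limit of functions in $C_c^\infty(\Omega)$. Since
$v\in L^2(\Omega)$, we may take $\phi=\psi$ in \eqref{green}. For the last
assertion, apply \eqref{energy} to the difference of two fields.
\end{proof}

\subsection{A priori estimates}

\begin{lemma}\label{lem-apriori}
Let $v$ be a weak solution. After a change on a null set of times, $v(0)=v^0$,
and for all $s,t\ge0$ the field $v(t)$ is admissible, \eqref{vel} and
\eqref{vort} hold, and
\begin{gather}
\|v(t)-v(s)\|_b\le|t-s|\,\|b\omega\|_{L^\infty(\R_+\times\Omega)}
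 \sup_{\tau\ge0}\|v(\tau)\|_b,\label{lip}\\
\|\omega(t)\|_{L^\infty}\le\|\omega^0\|_{L^\infty},\qquad
\gamma^k(v(t))=\gamma^k(v^0).\label{cons}
\end{gather}
\end{lemma}

\begin{proof}
Set $v(0)=v^0$. By Proposition \ref{prop-BM}, $v$ is bounded on
$\R_+\times\Omega$. By density, \eqref{vel} then gives
\begin{equation}\label{velH}
\int_\Omega(v(t)-v(s))\cdot\Phi\,dx
=-\int_s^t\!\!\int_\Omega b\omega\,v^\perp\cdot\Phi\,dx\,d\tau
\qquad\text{for all }\Phi\in\Hc(\Omega),
\end{equation}
for $s,t$ outside a null subset of $(0,\infty)$. The choice $\Phi=b(v(t)-v(s))$
yields \eqref{lip}. We pass to the representative that is continuous for
$\|\cdot\|_b$. It is admissible at every time, its vorticity is weak-$*$
continuous, and \eqref{velH} holds for all $s,t$.

For $t<0$ put $v=0$ and $\omega=\omega^0$. For $\phi\in C_c^\infty(\Omega)$,
\eqref{vel} says that $\partial_t(b\omega)+\dv(b\omega v)=0$ in
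$\R\times\Omega$. Since $b$ is positive and $C^3$ in $\Omega$ and $\dv(bv)=0$,
this is the equation $\partial_t\omega+v\cdot\nabla\omega=0$. We now use the
renormalization theorem \cite[Section II]{DL}: if
$v\in L^1_{\rm loc}(\R;W^{1,1}_{\rm loc}(\Omega))$ and $\omega$ is a bounded
solution of this equation, then so is $\beta(\omega)$ for every
$\beta\in C^1(\R)$. Thus, for $\phi\in C^1_c(\Omega)$ and almost every $t>0$,
\begin{equation}\label{renorm}
\int_\Omega b\bigl(\beta(\omega(t))-\beta(\omega^0)\bigr)\phi\,dx
=\int_0^t\!\!\int_\Omega b\beta(\omega)\,v\cdot\nabla\phi\,dx\,ds .
\end{equation}

Let $\delta=\dist(\cdot,\partial\Omega)$ and $\eta_\e=\eta(\delta/\e)$, where
$\eta$ is smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Since
$v(t)$ is continuous and tangent to the shore,
\[
\int_\Omega|v(t)\cdot\nabla\eta_\e|\,dx
\le C\sup_{\{\delta\le2\e\}}|v(t)\cdot\nabla\delta|\to0\qquad(\e\to0),
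\]
boundedly in $t$. Testing with $\eta_\e\phi$ therefore extends \eqref{renorm} to
all $\phi\in C^\infty(\R^2)$.

The choice $\phi=1$, $\beta(r)=(|r|-\|\omega^0\|_{L^\infty})_+^2$ gives the bound
on $\omega$, and the choice $\beta(r)=r$ gives \eqref{vort}. Both hold for all
$t$ by weak-$*$ continuity. Adding \eqref{vel} and \eqref{vort} with
$\phi=\chi^k$ shows that $\gamma^k$ is conserved.
\end{proof}

\subsection{Uniqueness}\label{sec-unique}

Let $v_1,v_2$ be weak solutions with the same initial velocity. Set $w=v_1-v_2$
and $y(t)=\|w(t)\|_b^2$, a Lipschitz function. Use \eqref{velH} for both
solutions with $\Phi=b(w(t)+w(s))$, divide by $t-s$, and let $s\to t$. Since
\begin{equation}\label{lamb}
(\curl v)\,v^\perp=v\cdot\nabla v-\tfrac12\nabla|v|^2,
\end{equation}
and since $bw$ and $bv_1$ are orthogonal to gradients, we find for almost every
$t$
\[
y'=-2\int_\Omega bw\cdot(v_1\cdot\nabla w+w\cdot\nabla v_2)\,dx
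  =-2\int_\Omega bw\cdot(w\cdot\nabla v_2)\,dx .
\]
H\"older's inequality and Proposition \ref{prop-BM} give
\[
y'\le2\|\nabla v_2\|_{L^p}\,\bigl\|b|w|^2\bigr\|_{L^\infty}^{1/p}\,y^{1-1/p}
\le Cp\,y^{1-1/p},
\]
with $C$ independent of $t$ and of $p>4$. Hence $y(t)\le(Ct)^p$. Letting
$p\to\infty$ shows that $y=0$ on $[0,1/C]$, and by iteration on $\R_+$.

\section{Proof of the convergence}\label{sec-conv}

From now on $(\Omega_n,b_n)$ converges to the smooth lake $(\Omega,b)$.

\subsection{An inequality on circles}

\begin{lemma}\label{lem-circle}
Let $E,F\subset\R^2$ be compact and let $\e>0$. Assume that $F$ is connected,
that $\diam F>4\e$, and that $\dist(x,F)\le\e$ for all $x\in E$. If $\psi$ is
Lipschitz, compactly supported, and equal to a constant $c$ on $F$, then
\[
\|\psi-c\|_{L^2(E)}\le15\,\e\,\|\nabla\psi\|_{L^2(\R^2)} .
\]
\end{lemma}

\begin{proof}
Let $x\in E$. The connected set $F$ meets each circle with centre $x$ and radius
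$r\in[\e,2\e]$. So, for almost every such $r$, the function $|\psi-c|$ is bounded
on this circle by $2\pi r$ times the mean of $|\nabla\psi|$ over it. Let $\rho$
be the uniform probability density on the annulus $\{\e\le|z|\le2\e\}$. Averaging
in $r$ gives
\[
|\rho*\psi-c|\le4\pi\e\,\rho*|\nabla\psi|\qquad\text{on }E.
\]
It remains to use $\|\rho*|\nabla\psi|\|_{L^2}\le\|\nabla\psi\|_{L^2}$,
$\|\psi-\rho*\psi\|_{L^2}\le2\e\|\nabla\psi\|_{L^2}$ and $4\pi+2<15$.
\end{proof}

\subsection{Compactness at fixed time}

\begin{proposition}\label{prop-compact}
Let $v_n$ be admissible on $(\Omega_n,b_n)$, with
$\|\omega_n\|_{L^\infty}+\sum_k|\gamma^k(v_n)|\le A$. Then
$\|v_n\|_{b_n}\le CA$ for $n\ge n_0$, where $C$ and $n_0$ depend only on the
sequence of lakes. Moreover, there is an admissible field $v$ on $(\Omega,b)$,
with vorticity $\omega$, such that along a subsequence
\begin{gather}
\sqrt{b_n}\,v_n\to\sqrt b\,v\ \text{ in }L^2(D),\qquad
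\omega_n\wto\omega\ \text{ weak-$*$ in }L^\infty(\Omega),\notag\\
\gamma^k(v_n)+\int_{\Cc^k}b_n\omega_n\,dx\to\gamma^k(v).\label{circ-lim}
\end{gather}
\end{proposition}

\begin{proof}
Set $u_n=\sqrt{b_n}\,v_n$. Let $\psi_n$ be the stream function of $v_n$ and
$c_n^k$ its value on $\Cc_n^k$.

\smallskip\noindent\emph{The bound.}
Let $\e_n=\frac1n+\max_kd_H(\Cc_n^k,\Cc^k)$, which tends to $0$. For large $n$,
Lemma \ref{lem-circle} applies with $E=\Cc^k$ and $F=\Cc_n^k$:
\begin{equation}\label{land}
\|\psi_n-c_n^k\|_{L^2(\Cc^k)}\le15\,\e_n\|\nabla\psi_n\|_{L^2},
\qquad0\le k\le N.
\end{equation}
Since $|\Cc^k|>0$, this and the Poincar\'e inequality in $D$ give
\[
\|\psi_n\|_{H^1}+\sum_k|c_n^k|\le C\|\nabla\psi_n\|_{L^2}
\le C\sqrt M\,\|u_n\|_{L^2}.
\]
Identity \eqref{energy} on $\Omega_n$ now yields
$\|u_n\|_{L^2}^2\le CA\|u_n\|_{L^2}$.

\smallskip\noindent\emph{The weak limit.}
After extraction, $u_n\wto u$ in $L^2(D)$, $\omega_n\wto\omega$ weak-$*$ in
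$L^\infty(\Omega)$, $c_n^k\to c^k$, and $\psi_n\to\psi$ weakly in $H_0^1(D)$ and
strongly in $L^2(D)$. By \eqref{land}, $\psi=c^k$ almost everywhere on $\Cc^k$,
with $c^0=0$. In particular $\nabla\psi=0$ almost everywhere outside $\Omega$.

Define $v=u/\sqrt b$ in $\Omega$. There $b_n\to b$ boundedly and in measure, so
the relation $\nabla^\perp\psi_n=\sqrt{b_n}\,u_n$ gives $\nabla^\perp\psi=bv$.
Both sides vanish outside $\Omega$, hence $bv\in\Hc(\Omega)$. On a compact set
$K\subset\Omega$ we have $b_n\ge\theta_K$, so $v_n\wto v$ in $L^2(K)$. It follows
that $\curl v=b\omega$. Thus $v$ is admissible, with stream function $\psi$.
Passing to the limit in \eqref{circ} gives \eqref{circ-lim}, because outside
$\Omega$ the function $\chi^k$ is the indicator of $\Cc^k$.

\smallskip\noindent\emph{Strong convergence.}
We apply \eqref{energy} on $\Omega_n$, then \eqref{circ-lim}, then \eqref{energy}
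on $\Omega$:
\begin{align*}
\|u_n\|_{L^2}^2
&=-\int_Db_n\omega_n\psi_n\,dx-\sum_{k=1}^Nc_n^k\,\gamma^k(v_n)\\
&=-\int_\Omega b_n\omega_n\psi\,dx
 -\sum_{k=1}^Nc^k\Bigl(\gamma^k(v_n)+\int_{\Cc^k}b_n\omega_n\,dx\Bigr)+o(1)\\
&\to-\int_\Omega b\omega\psi\,dx-\sum_{k=1}^Nc^k\,\gamma^k(v)=\|v\|_b^2 .
\end{align*}
Since also $\int_Du_n\cdot\sqrt b\,v\,dx\to\|v\|_b^2$, we conclude that
$\|u_n-\sqrt b\,v\|_{L^2(D)}\to0$.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{th-main}]
The $m_n^k$ are bounded, hence so are the $\gamma_n^k$. By \eqref{cons},
Proposition \ref{prop-compact} applies to $v_n(t)$ for every $t$, with the same
$A$. So $u_n=\sqrt{b_n}\,v_n$ is bounded in $L^\infty(\R_+;L^2(D))$, and
$\{u_n(t)\}_n$ is relatively compact in $L^2(D)$ for each $t$. By \eqref{lip}, the
$u_n$ are uniformly Lipschitz in time. By the Arzel\`a--Ascoli theorem, any
subsequence has a further subsequence that converges in $C([0,T];L^2(D))$ for all
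$T$.

By Proposition \ref{prop-compact}, the limit at time $t$ is $\sqrt b\,\bar v(t)$
with $\bar v(t)$ admissible, and the vorticity $\bar\omega(t)$ of $\bar v(t)$ is
the only weak-$*$ cluster point of $\omega_n(t)$ in $L^\infty(\Omega)$. By
\eqref{hyp1}, \eqref{hyp2} and \eqref{circ-lim}, the field $\bar v(0)$ has
vorticity $\omega^0$ and circulations $\gamma$. So $\bar v(0)=v^0$ by Lemma
\ref{lem-energy}.

For each $t$, the strong limit of $u_n(t)$ vanishes outside $\Omega$. Therefore
\begin{equation}\label{flux}
b_n\omega_nv_n=(\sqrt{b_n}\,\omega_n)\,u_n\wto b\bar\omega\bar v
\qquad\text{in }L^2(D),
\end{equation}
with a bound uniform in $t$. Also $v_n(t)\to\bar v(t)$ in
$L^2_{\rm loc}(\Omega)$. By dominated convergence in time, \eqref{vel} passes to
the limit for each $\phi\in\Tc(\Omega)$. Thus $\bar v$ is a weak solution, and
$\bar v=v$ by Section \ref{sec-unique}. As the limit is unique, the whole
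sequence converges. Integrating $\omega_n(t)\wto\omega(t)$ in time completes the
proof of the two main assertions.

For (i), the field $v$ is bounded, so
\[
\|\sqrt{b_n}\,(v_n-v)\|_{L^2(D)}\le\|u_n-\sqrt b\,v\|_{L^2(D)}
+\|v\|_{L^\infty}\|\sqrt{b_n}-\sqrt b\|_{L^2(\Omega)}\to0
\]
uniformly on $[0,T]$. Now use the lower bound for $b_n$ on $K$, or the one on
$\Omega_n$ together with $|\Omega\setminus\Omega_n|\to0$. Assertion (ii) follows
from \eqref{vort} and \eqref{flux}. Assertion (iii) follows from
$|m_n^k|\le MM_0|\Omega_n\setminus\Omega|$ and
$\|\omega_n(t)\|_{L^1(D\setminus\Omega)}\le M_0|\Omega_n\setminus\Omega|$.
\end{proof}

\section{Non-smooth lakes}\label{sec-rough}

We prove Theorem \ref{th-rough}, which contains the existence part of Theorem
\ref{th-wp}. This section is independent of the previous two.

\medskip\noindent\emph{The velocity.}
Equip $\Tc(\Omega)$ with the scalar product
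$\langle\phi,\phi'\rangle=\int_\Omega b^{-1}\nabla\phi\cdot\nabla\phi'\,dx$, and
let $Y$ be its completion. The definition of capacity and the Poincar\'e
inequality give
\[
|c^k(\phi)|^2\operatorname{cap}(\Cc^k)\le\|\phi\|_{H^1(\R^2)}^2
\le C\langle\phi,\phi\rangle .
\]
So $Y$ is a separable Hilbert space contained in $H^1_0(\widetilde\Omega)$, the
$c^k$ are continuous on $Y$, and the restriction $Y\to L^2(\Omega)$ is compact.
For $f\in L^2(\Omega)$, the Riesz theorem defines $\Psi[f]\in Y$ by
\begin{equation}\label{riesz}
\langle\Psi[f],\phi\rangle=-\int_\Omega f\phi\,dx-\sum_{k=1}^N\gamma^kc^k(\phi),
\qquad\phi\in Y.
\end{equation}
By compactness, $\Psi$ turns weak convergence in $L^2$ into strong convergence in
$Y$. Comparison with \eqref{green} shows that, for bounded $\omega$, the field
$b^{-1}\nabla^\perp\Psi[b\omega]$ is admissible, with vorticity $\omega$ and
circulations $\gamma$.

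\medskip\noindent\emph{Approximate solutions.}
We follow the particles of a regularized velocity, as in the classical vortex
methods (see \cite{MP}). Here the regularization is a Galerkin projection. Choose
an orthonormal basis $(e_j)$ of $Y$ inside $\Tc(\Omega)$, and let $\Pi_m$ be the
projection onto the span of $e_1,\dots,e_m$. Choose $h_m\in C^\infty(\R^2)$ with
$0<h_m\le M+1$ and $h_m\to b$ almost everywhere in $\Omega$. Consider the
ordinary differential equation
\begin{gather*}
\dot X=\sum_{j=1}^m\lambda_j(X)\,\bigl(h_m^{-1}\nabla^\perp e_j\bigr)\circ X,
\qquad X(0)=\mathrm{id},\\
\lambda_j(X)=-\int_\Omega h_m\omega^0\,(e_j\circ X)\,dx
 -\sum_{k=1}^N\gamma^kc^k(e_j),
\end{gather*}
in the Banach space $C(\overline\Omega;\R^2)$. Its right-hand side is bounded and
Lipschitz, so it has a global solution.

Set $\psi_m=\sum_{j\le m}\lambda_j(X)e_j$. Then $X$ is the flow of the field
$h_m^{-1}\nabla^\perp\psi_m$, which is smooth in $x$ and compactly supported in
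$\Omega$. So $X(t)$ is a diffeomorphism of $\Omega$ preserving $h_m\,dx$. The
function $\omega_m(t)=\omega^0\circ X(t)^{-1}$ therefore satisfies
$\int_\Omega h_m\omega_m\phi=\int_\Omega h_m\omega^0(\phi\circ X)$. It follows
that $\psi_m=\Pi_m\Psi[h_m\omega_m]$ and that, for $\phi\in C^\infty(\R^2)$,
\begin{equation}\label{approx}
\int_\Omega h_m(\omega_m(t)-\omega^0)\phi\,dx
=\int_0^t\!\!\int_\Omega\omega_m\nabla^\perp\psi_m\cdot\nabla\phi\,dx\,ds .
\end{equation}

\medskip\noindent\emph{Existence.}
We have $|\omega_m|\le\|\omega^0\|_{L^\infty}$, so $\psi_m(t)$ is bounded in $Y$.
For each $\phi$, the left-hand side of \eqref{approx} is thus uniformly Lipschitz
in $t$. By a diagonal extraction, $h_m\omega_m(t)$ converges weak-$*$ for every
$t$. Since $h_m\to b>0$, this means that $\omega_m(t)\wto\omega(t)$ and
$h_m\omega_m(t)\wto b\omega(t)$ for some bounded $\omega$ with
$\omega(0)=\omega^0$. Hence $\psi_m(t)\to\psi(t):=\Psi[b\omega(t)]$ strongly in
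$Y$. With $v=b^{-1}\nabla^\perp\psi$, the limit of \eqref{approx} is
\eqref{vort}. The circulations of $v(t)$ equal $\gamma$, so \eqref{green} turns
\eqref{vort} into \eqref{vel}.

\medskip\noindent\emph{The Biot--Savart formula.}
Let $Y_0$ be the closure of $C_c^\infty(\Omega)$ in $Y$. Let $\psi^0$ be the
projection of $\psi$ onto $Y_0$; it solves $\dv(b^{-1}\nabla\psi^0)=b\omega$. Let
$\varphi^k$ be the projection of $\chi^k$ onto $Y_0^\perp$, and define
$\psi^k\in Y_0^\perp$ by $\langle\psi^k,\phi\rangle=-c^k(\phi)$. These functions
solve $\dv(b^{-1}\nabla\,\cdot\,)=0$, with $c^j(\varphi^k)=\delta_{jk}$ and
$\gamma^j(b^{-1}\nabla^\perp\psi^k)=\delta_{jk}$. Then
\begin{equation}\label{BS}
\psi=\psi^0+\sum_{k=1}^N
\Bigl(\gamma^k+\int_\Omega b\omega\varphi^k\,dx\Bigr)\psi^k .
\end{equation}
Indeed, by \eqref{riesz} both sides have the same scalar products with the
elements of $Y_0$ and with the $\varphi^j$, and these span $Y$. \qed

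\appendix

\section{Equivalence of the weak formulations}\label{app-equiv}

The two formulations of \cite[Definitions 1.1 and 1.2]{LNP} impose the same
admissibility and bounds as Definition \ref{def-sol}, but use test functions that
depend on time. To pass from an identity at time $t$ to its space-time form,
insert the time derivative of the test function and integrate in $t$. For the
converse, use product test functions.

\medskip\noindent\emph{Velocity.}
The velocity formulation is
\begin{equation}\label{velLNP}
\int_0^\infty\!\!\int_\Omega
\Bigl(\partial_t\Phi\cdot v+(bv\otimes v):\nabla\frac\Phi b\Bigr)dx\,dt
+\int_\Omega\Phi(0)\cdot v^0\,dx=0
\end{equation}
for divergence-free $\Phi\in C_c^\infty([0,\infty)\times\overline\Omega)$ tangent
to the shore. Its \emph{interior} version uses only fields $\Phi$ supported in
$[0,\infty)\times\Omega$.

Suppose that $b\in W^{1,\infty}_{\rm loc}(\Omega)$. Then both $\curl v$ and
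$\dv v=-v\cdot\nabla b/b$ are locally square integrable, so
$v\in L^\infty(\R_+;H^1_{\rm loc}(\Omega))$. This formula for $\dv v$ and
\eqref{lamb} give
\[
(bv\otimes v):\nabla\frac\Phi b
=-b\omega\,v^\perp\cdot\Phi
+\dv\Bigl((v\cdot\Phi)\,v-\tfrac12|v|^2\Phi\Bigr).
\]
Hence \eqref{vel} is equivalent to the interior version. This applies in
particular to the solutions of Theorem \ref{th-rough}. On a smooth lake, the last
term also integrates to zero when $\Phi$ is merely tangent to the shore, by
Proposition \ref{prop-BM}. Then \eqref{velH} gives \eqref{velLNP} in full.

\medskip\noindent\emph{Vorticity.}
The vorticity formulation is the space-time form of \eqref{vort}, restricted to
test functions that are constant on each component of the shore. It therefore
holds for the solutions of Lemma \ref{lem-apriori} and of Theorem \ref{th-rough}.
Conversely, together with constant circulations it implies \eqref{vel}, by
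\eqref{green}.

\section{Necessity of the two corrections}\label{app-ex}

In both examples the limit lake is the annulus $\Omega=\{1<|x|<e\}$ with $b=1$,
and all the hypotheses of \cite[Theorem 1.5]{LNP} hold.

\medskip\noindent\emph{The weight cannot be removed.}
Take $\Omega_n=\Omega$ and use the conformal coordinates $x=e^{s+i\theta}$,
$0<s<1$. For $n\ge4$, choose $\zeta\in C_c^\infty((\frac1n,\frac2n))$ with
$|\zeta|\le\frac12$ and $\int|\zeta'|^2\,ds\ge n$. Set
\[
v_n=\nabla\bigl(\theta+\zeta(s)\sin\theta\bigr).
\]
This field is smooth, irrotational and tangent to the shore. Its circulation is
$2\pi$, and $\|v_n\|_{L^2}^2\ge\pi n$. We construct a depth for which it is
admissible.

For $|\mu|\le1$, define increasing diffeomorphisms $S_\mu$ of $[0,1]$ by
\[
\partial_\mu S_\mu=-\frac{\zeta'(S_\mu)}{1+\mu\zeta(S_\mu)},
\qquad S_0=\mathrm{id}.
\]
Put $\sigma(s,\theta)=S_{\cos\theta}^{-1}(s)$ and
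$\kappa=\partial_s\sigma/(1+\zeta\cos\theta)>0$. Differentiating gives
$-\partial_\theta\sigma=\kappa\,\zeta'\sin\theta$, so that
$\nabla^\perp\sigma=\kappa v_n$. The map $S_\mu$ preserves
$(\frac1n,\frac2n)$ and fixes all other points. Hence $\sigma=s$ and $\kappa=1$
when $s\notin(\frac1n,\frac2n)$.

Choose a smooth $g:[0,1]\to(0,1]$ equal to $1/\max\kappa$ on $[0,\frac2n]$ and to
$1$ on $[\frac3n,1]$. Set $b_n=g(\sigma)\kappa$. Then $b_n$ is smooth,
$0<b_n\le1$ on $\overline\Omega$, and $b_n=1$ for $s\ge\frac3n$. So
$(\Omega,b_n)$ converges to $(\Omega,1)$. The field
$b_nv_n=g(\sigma)\nabla^\perp\sigma$ is divergence free and tangent to the shore.
Therefore $v_n$ is the stationary solution with $\omega_n=0$ and $\gamma_n=2\pi$.
Yet $\|v_n\|_{L^2(D)}\to\infty$.

\medskip\noindent\emph{Vorticity outside the limit lake cannot be ignored.}
Keep the outer shore and take $b_n=1$. Let $\Cc_n^1$ be a smooth closed Jordan
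neighbourhood of the union of $n$ equally spaced radii of the unit disc,
contained in the $n^{-2}$-neighbourhood of this union. Then $\Cc_n^1$ converges
to the closed unit disc in the Hausdorff distance, while $|\Cc_n^1|\to0$.

Take $\omega_n^0=1$ on $\Omega_n$ and $\gamma_n=0$. Then $m_n^1\to\pi$. By Theorem
\ref{th-main}, the limit flow is $x^\perp/2$, whose circulation is $\pi$ and not
$0$. Moreover $\omega_n(t)=\mathbf 1_{\Omega_n}$ tends to
$\mathbf 1_{\widetilde\Omega}$, and not to $\omega=\mathbf 1_\Omega$.

More generally, suppose that $\gamma_n\to\gamma$ and that \eqref{hyp1} holds.
Apply Theorem \ref{th-main} to the subsequences along which the $m_n^k$ converge.
It shows that $\sqrt{b_n}\,v_n\to\sqrt b\,v$, with $v$ the solution with data
$(\omega^0,\gamma)$, if and only if $m_n^k\to0$ for all $k$. So \eqref{hyp2}
excludes no case in which the limit named in \cite[Theorem 1.5]{LNP} is the right
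one.

\end{document}
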